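\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{bsp}{Example}
\newtheorem*{notn}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Essential classes and depth]{Essential classes and depth for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of Lie type over the field with $p^f$ elements. We show that $H^*(G,\F_p)$ has depth exactly $f$, the least value that Duflot's theorem allows, once $p$ exceeds a bound linear in the dual Coxeter number. For $\GL_N$ the bound is $2N-3$. The proof extends an analogue of the top exterior class from a Heisenberg subgroup to the whole of $G$. For unitriangular groups of degree at least four over large fields we obtain the same depth at every prime.
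\end{abstract}

\maketitle

\section{Introduction}

A class in the mod-$p$ cohomology of a finite group is \emph{essential} if it vanishes on all proper subgroups. One of the main reasons to look for such classes is that they determine depth. Duflot~\cite{Duflot} showed that the depth of the cohomology ring is at least the rank of the centre of a Sylow $p$-subgroup, and by work of Carlson~\cite{Carlson} a nonzero essential class forces equality. Nonzero essential classes exist for $p$-groups whose elements of order $p$ are central~\cite{AK}, and for all but one of the extraspecial groups of odd order~\cite{Minh}. For an elementary abelian group of odd order, Altunbulak Aksu and Green~\cite{AG} proved that the essential ideal is the Steenrod closure of the top exterior class $a_1\cdots a_n$. See \cite{Green,GGG} for further results on when Duflot's bound is attained.

These are results about $p$-groups, and the depth can go up on passing from a Sylow subgroup to the whole group. It does so for $M_{11}$ at the prime $2$. In this paper we treat the finite groups of Lie type in their defining characteristic. Their cohomology rings have been out of reach since Quillen's calculation in the other characteristics~\cite{QuillenGL}. The Krull dimension is the $p$-rank~\cite{QuillenSpec}. There are results on vanishing ranges and on the first nonzero classes~\cite{BNP,Sprehn}, and calculations for small cases such as $\GL_3(\F_p)$~\cite{TY}. To our knowledge the depth has not been determined for any family of unbounded Lie rank. Our main result is the following.

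\begin{theorem}\label{thm:depth}
Let $q=p^f$, and let $\bG$ be a connected reductive group over $\F_q$ whose absolute root system is irreducible, with dual Coxeter number $h^\vee$. Suppose that $p>4h^\vee-6$, or that the root system has type $A_{N-1}$ and $p>2N-3$. Then $H^*(\bG(\F_q),\F_p)$ has depth $f$.
\end{theorem}

\noindent
The group need not be split, and there is no condition on $f$. For example, if $p>2N-3$ then $H^*(\GL_N(\F_p),\F_p)$ has depth one, whereas its Krull dimension is $\lfloor N^2/4\rfloor$. For $N=3$ the bound is sharp, since the cohomology of $\GL_3(\F_3)$ is Cohen--Macaulay of dimension two~\cite{MT}. Reducible root systems are covered by Corollary~\ref{cor:reductive}.

A single cohomology class is responsible. Put $G=\bG(\F_q)$, and let $Q$ be the unipotent radical of the normalizer of the highest root subgroup. In rank at least two this is a Heisenberg group of order $q^{2h^\vee-3}$. For $\GL_N$ it consists of the unitriangular matrices whose off-diagonal entries lie in the first row or the last column.

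\begin{theorem}\label{thm:class}
In the situation of Theorem~\ref{thm:depth}, suppose that the root system has rank at least two. Then there is a class $\Xi\in H^*(G,\overline{\F}_p)$ which is nonzero on $Q$, but vanishes on the centralizer of every elementary abelian $p$-subgroup of rank $f+1$. Every subgroup $K$ with $Q\le K\le G$ has mod-$p$ cohomology of depth $f$.
\end{theorem}

\noindent
So the parabolic subgroups of $G$ all have depth $f$ too. If $q=p$ then the maximal subgroups of $Q$ are centralizers of rank two subgroups, and $\Xi$ is an extension to $G$ of an essential class of $Q$.

The idea is to regard $a_1\cdots a_n$ as the volume form of an affine space on which the elementary abelian group acts by translations. In this form the class makes sense for any affine action in dimension less than $p$. It is a mod-$p$ version of the top exterior power of the radiance obstruction of Goldman and Hirsch~\cite{GH1,GH2}, who related the latter to open orbits in characteristic zero. We let the normalizer of $Q$ act affinely on $Q$. Each of the centralizers that we have to consider then preserves a quadric, and this kills the volume class.

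We do not determine the depth of $H^*(G,\F_p)$ for primes below the stated bounds. For the unitriangular group $U_N(\F_q)$, however, a large field can replace a large prime.

\begin{theorem}\label{thm:uni}
Let $p$ be any prime, let $N\ge4$, and let $q=p^f$ with $f\ge 3N^2$. Then $H^*(U_N(\F_q),\F_p)$ has depth $f$.
\end{theorem}

\paragraph{Structure of the paper}
Section~\ref{sec:depth} collects the known results on depth that we use and disposes of rank one. The volume class is constructed in \S\ref{sec:volume}, and criteria for it to vanish are given in \S\ref{sec:quadrics}. Theorems \ref{thm:depth} and~\ref{thm:class} are proved in \S\ref{sec:heis}, and Theorem~\ref{thm:uni} in \S\ref{sec:uni}.

\section{Depth, detection and the rank one case}\label{sec:depth}

Throughout, $k=\overline{\F}_p$ and $H^*(K)=H^*(K,k)$. Extending scalars from $\F_p$ to $k$ does not change the depth. We shall use three known results.

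\begin{theorem}\label{thm:known}
Let $K$ be a finite group.
\begin{enumerate}
\item \textup{(Duflot \cite{Duflot})} The depth of $H^*(K)$ is at least the rank of the centre of a Sylow $p$-subgroup.
\item \textup{(Carlson \cite[\S2]{Carlson})} If some nonzero class vanishes on the centralizer of every elementary abelian $p$-subgroup of rank $s$, then the depth of $H^*(K)$ is less than $s$.
\item \textup{(Broto--Henn \cite{BH})} Let $Z$ be a central elementary abelian $p$-subgroup. If a homogeneous class $\zeta\in H^*(K)$ restricts to a nonzero element of the polynomial part of $H^*(Z)$, then $\zeta$ is not a zero divisor.
\end{enumerate}
\end{theorem}

\noindent
If the root system of $\bG$ is $A_1$, then a Sylow $p$-subgroup of $G$ is elementary abelian of rank $f$. So the Krull dimension is $f$, and Theorem~\ref{thm:depth} follows from Duflot's bound.

The next lemma will let us turn an eigenvector into an invariant.

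\begin{lemma}\label{lem:norm}
Let $p$ be odd, and let $P$ be a finite group with a normal subgroup $Z\cong\F_q$ on which it acts through a character $\theta\colon P\to\F_q^\times$. Put $P_0=\ker\theta$. For each character $\chi\colon P/P_0\to k^\times$ there is a homogeneous $\chi$-eigenvector $\zeta\in H^*(P_0)$ which restricts to a nonzero element of the polynomial part of $H^*(Z)$.
\end{lemma}

\begin{proof}
The group $P/P_0$ is cyclic of order prime to $p$. The polynomial generators in $H^2(Z)$ span a copy of $\Hom(Z,k)$. The inclusion $\F_q\subseteq k$ therefore gives a generator $\eta$ on which $P/P_0$ acts by a faithful character.

Write $|P_0:Z|=p^sr$ with $p\nmid r$. As $Z$ is central in $P_0$, the Evens norm of $1+\eta$ from $Z$ to $P_0$ restricts to $(1+\eta^{p^s})^r$; see \cite[\S6.1]{Evens}. So $\eta^{p^s}$ is a restriction from $P_0$. Passing to an eigencomponent, it is the restriction of an eigenvector $\zeta_0$. The character of $\zeta_0$ is faithful, so it generates the character group of $P/P_0$. Take $\zeta$ to be a suitable power of $\zeta_0$.
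\end{proof}

\section{The volume class}\label{sec:volume}

Let $p$ be odd, and let $A$ be an affine space over $k$ of dimension $n$, where $1\le n<p$.

\begin{notn}
Choose affine coordinates $t_1,\dots,t_n$. The \emph{weight} of a monomial differential form $t_1^{c_1}\cdots t_n^{c_n}\,dt_{i_1}\cdots dt_{i_j}$ is $c_1+\dots+c_n+j$. Let $\Omega^*$ be the span of the monomial forms of weight at most $n$. This is a subcomplex of the de Rham complex, and it does not depend on the coordinates. Its top term $\Omega^n$ is the line spanned by $dt_1\cdots dt_n$.

Call a vector field \emph{diagonal} if it has the form $E=\sum e_it_i\,\partial/\partial t_i$ with $e_i\in k$. The contraction $\iota_E$ preserves weights, and so acts on $\Omega^*$. Every monomial form is an eigenvector for the Lie derivative
\begin{equation}\label{eq:cartan}
\mathcal{L}_E=d\,\iota_E+\iota_E\,d\,,
\end{equation}
each factor $t_i$ or $dt_i$ contributing $e_i$ to the eigenvalue.
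\end{notn}

\noindent
If every $e_i$ is $1$ then the eigenvalue is the weight. Since $n<p$, Eqn~\eqref{eq:cartan} shows that the sequence
\begin{equation}\label{eq:dR}
0\to k\to\Omega^0\to\Omega^1\to\dots\to\Omega^n\to0
\end{equation}
is exact.

\begin{definition}
Let a group $K$ act on $A$ by affine maps which preserve $dt_1\cdots dt_n$. Then \eqref{eq:dR} is an $n$-fold extension of $k$ by $k$ in $kK$-modules. Its class
\[
\xi\in\Ext^n_{kK}(k,k)=H^n(K)
\]
is the \emph{volume class} of the action.
\end{definition}

\noindent
Equivalently, $\xi$ is the morphism $\Omega^n[-n]\to\Omega^*\simeq k$ in the derived category of $kK$-modules. It is compatible with restriction to subgroups. If $K$ is normal in a larger group acting affinely on $A$, then \eqref{eq:dR} is equivariant for that group too, and so $\xi$ is an eigenvector for the conjugation action.

\begin{bsp}
Integrating forms over affine simplices shows that, for any $o\in A$, the class $\pm\xi$ is represented by the homogeneous cocycle
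\[
(g_0,\dots,g_n)\longmapsto\frac1{n!}\det(g_1o-g_0o,\dots,g_no-g_0o)\,.
\]
For $\F_p^n$ acting on $k^n$ by translations this gives $\pm\xi=a_1\cdots a_n$, the generator considered in~\cite{AG}.
\end{bsp}

Now let $n=2m+1$, and let $\omega$ be the standard symplectic form in $2m$ variables. Give $k^{2m}\times k$ the Heisenberg multiplication
\begin{equation}\label{eq:law}
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\omega(v,v')\bigr)\,.
\end{equation}
Left multiplications are affine and preserve volume.

\begin{lemma}\label{lem:nonzero}
Let $Q_0=\F_p^{2m}\times\F_p$ act on $A=k^{2m}\times k$ by left multiplication. Then the volume class in $H^n(Q_0)$ is nonzero.
\end{lemma}

\begin{proof}
Eqn~\eqref{eq:law} makes $\Lambda=\Z^{2m}\times\frac12\Z$ a group, and reduction modulo $p$ is a homomorphism $\Lambda\to Q_0$. The group $\Lambda$ acts freely and properly on $\R^n$. The quotient $M$ is a closed oriented aspherical manifold of volume $\frac12$.

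As $n!$ is a unit in $\Z_{(p)}$, the sequence \eqref{eq:dR} is already exact over $\Z_{(p)}$, where it consists of free modules. So it defines a class $\xi_\Lambda\in H^n(\Lambda,\Z_{(p)})$ whose image in $H^n(\Lambda,k)$ is the pullback of $\xi$. Over $\R$, the sequence maps to the resolution of $\R$ by smooth forms on $\R^n$. Hence the image of $\xi_\Lambda$ in $H^n(M,\R)$ is, up to sign, the de Rham class of $dt_1\cdots dt_n$. So $\xi_\Lambda$ takes the value $\pm\frac12$ on the fundamental class of $M$. This value is nonzero in $k$.
\end{proof}

\section{Invariant quadrics}\label{sec:quadrics}

In this section $S$ is a group acting on $A$ by volume-preserving affine maps, and $\xi\in H^n(S)$ is the volume class.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a nonempty smooth closed $S$-stable subvariety of $A$ of dimension less than $n$. Suppose that in some affine coordinates there are diagonal vector fields $E_1,\dots,E_l$ tangent to $Y$, such that the common kernel of the $\mathcal{L}_{E_i}$ on $\Omega^*$ consists of the constants. Then $\xi=0$.
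\end{lemma}

\begin{proof}
Let $J\subseteq\Omega^*$ consist of the forms which pull back to zero on $Y$. This is an $S$-stable subcomplex, and it contains $\Omega^n$ because $\dim Y<n$. Each $\iota_{E_i}$ preserves $J$, as $E_i$ is tangent to $Y$. So $J$ is the direct sum of its simultaneous eigenspaces for the $\mathcal{L}_{E_i}$.

Since $J$ contains no nonzero constant, on each of these eigenspaces some $\mathcal{L}_{E_i}$ is invertible. Eqn~\eqref{eq:cartan} now shows that $J$ is acyclic. The morphism $\Omega^n[-n]\to\Omega^*$ factors through $J$, and so it is zero in the derived category of $kS$-modules.
\end{proof}

\noindent
Note that the vector fields are not required to be $S$-invariant.

\begin{corollary}\label{cor:affine}
If $S$ stabilizes a nonempty proper affine subspace of $A$, then $\xi=0$.
\end{corollary}

\begin{proof}
Put the origin in the subspace and use $E=\sum t_i\,\partial/\partial t_i$.
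\end{proof}

\begin{lemma}\label{lem:quadric}
Suppose that $S$ leaves invariant a nonconstant polynomial function $H$ on $A$ of degree at most two, whose quadratic part has rank $r$. If $r$ is even, or if $p>2n$, then $\xi=0$.
\end{lemma}

\begin{proof}
If $H$ has a critical point, then its critical points form a proper $S$-stable affine subspace, and Corollary~\ref{cor:affine} applies.

Otherwise the linear part of $H$ is nonzero on the radical of its quadratic part. Completing the square, we find affine coordinates $t,u_i,v_i,s,w_j$ in which
\[
H=t-\sum_i u_iv_i-s^2\,.
\]
Here and below the coordinate $s$ is omitted if $r$ is even. The hypersurface $Y=\{H=0\}$ is smooth and $S$-stable. Put
\begin{align*}
E_1&=t\,\partial_t+\tfrac12 s\,\partial_s+\sum_i u_i\,\partial_{u_i}+\sum_j w_j\,\partial_{w_j}\,,\\
E_2&=t\,\partial_t+\tfrac12 s\,\partial_s+\sum_i v_i\,\partial_{v_i}\,.
\end{align*}
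Then $E_1H=E_2H=H$, so both fields are tangent to $Y$.

Consider a nonconstant monomial form in $\Omega^*$. Its two eigenvalues are the reductions modulo $p$ of numbers in $\frac12\Z\cap[0,n]$, and at least one of these numbers is positive. If $r$ is even then they are integers, and a positive one is nonzero modulo $p$ because $p>n$. If $r$ is odd then the same follows from $p>2n$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{The Heisenberg radical}\label{sec:heis}

Let $\bG$ be as in Theorem~\ref{thm:class}, and put $n=2h^\vee-3$. Then $p\ge5$ and $p>n$, and $p>2n$ unless the type is $A$. We identify algebraic groups with their $k$-points and denote them by bold letters. The corresponding ordinary letters denote the groups of $\F_q$-points.

Choose a maximal torus and a Borel subgroup containing it, both defined over $\F_q$. Let $\bU$ be the unipotent radical of the Borel subgroup, so that $U$ is a Sylow $p$-subgroup of $G$. Let $\theta$ be the highest root and $\bZ$ its root subgroup. The normalizer of $\bZ$ is a standard parabolic subgroup $\bP=\bQ\rtimes\bL$. The roots of the Levi factor $\bL$ are those orthogonal to $\theta$, and $\theta$ extends to a character of $\bP$. The Galois action fixes $\theta$, so all these groups are defined over $\F_q$.

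We recall the following standard consequences of the commutator formula for $p\ge5$; compare \cite[\S4]{CKS}.
\begin{itemize}
\item[(H1)] The centre of $\bU$ is $\bZ$.
\item[(H2)] There is an isomorphism $\bQ\cong V\times k$ over $\F_q$, where $(V,\omega)$ is a symplectic space of dimension $2m=n-1$ and the multiplication is given by Eqn~\eqref{eq:law}. It identifies $\bZ$ with $0\times k$, and the other root subgroups of $\bQ$ with the lines through a basis of $V$.
\item[(H3)] An element $\ell\in\bL$ acts by $(v,z)\mapsto(\ell v,\theta(\ell)z)$, where the action on $V$ is linear and multiplies $\omega$ by $\theta(\ell)$.
\item[(H4)] In type $A$, the space $V$ is the direct sum of two $\bL$-stable Lagrangian subspaces.
\end{itemize}
In (H2), $V$ is the set of elements of $\bQ$ inverted by the element $\theta^\vee(-1)$, which is central in $\bL$. Observe that $\bU\cap\bL$ acts faithfully on $V$. Indeed, the kernel of this action is normal in the nilpotent group $\bU$ and meets its centre $\bZ$ trivially.

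Let $A=V\times k$, and let $\bP$ act on $A$ by
\[
(u\ell)\cdot a=u\,(\ell a\ell^{-1})\qquad(u\in\bQ,\ \ell\in\bL)\,.
\]
This action is affine, and its linear part has determinant $\theta^{m+1}$. So $P_0=P\cap\ker\theta$ preserves volume, and we obtain a volume class $\xi\in H^n(P_0)$. It is an eigenvector for $P/P_0$. Note that $P_0$ contains every $p$-subgroup of $P$.

\begin{lemma}\label{lem:Q}
The restriction of $\xi$ to $Q$ is nonzero.
\end{lemma}

\begin{proof}
Choose a symplectic basis of $V$ defined over $\F_q$. Then $Q=\F_q^{2m}\times\F_q$ contains the group $Q_0$ of Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $g\in U\setminus Z$. Then $\xi$ vanishes on $C_U(g)$.
\end{lemma}

\begin{proof}
For $a=(v,z)$ and $b=(v',z')$ in $A$, let
\[
\langle a,b\rangle=z'-z-\tfrac12\omega(v,v')
\]
be the last coordinate of $a^{-1}b$. This pairing is invariant under $\bQ$ and under $\bU\cap\bL$, hence under $\bU$. So the function $H(a)=\langle a,g\cdot a\rangle$ is invariant under $C_U(g)$.

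Write $g=(v_0,z_0)\,\ell$ with $\ell\in\bU\cap\bL$. Then
\[
g\cdot(v,z)=\bigl(v_0+\ell v,\ z_0+z+\tfrac12\omega(v_0,\ell v)\bigr)\,,
\]
and therefore
\[
H(v,z)=z_0+\tfrac12\omega(v_0,v+\ell v)-\tfrac12\omega(v,\ell v)\,.
\]
The quadratic form $\omega(v,\ell v)$ has polarization $\omega\bigl(v,(\ell-\ell^{-1})v'\bigr)$. Since $\ell$ is unipotent and $p$ is odd, its rank $r$ equals the rank of $\ell-1$ on $V$.

If $\ell\ne1$ then $r>0$ by faithfulness. If $\ell=1$ then $v_0\ne0$, and $H=z_0+\omega(v_0,v)$. In both cases $H$ is nonconstant. In type $A$ the two summands in (H4) are dual to each other as modules for $\ell$, and so $r$ is even. In the other types $p>2n$. So Lemma~\ref{lem:quadric} applies.
\end{proof}

\begin{lemma}\label{lem:intersection}
Let $\gamma\in G\setminus P$. Then $\xi$ vanishes on every $p$-subgroup of $P\cap\gamma P\gamma^{-1}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:affine} it suffices to show that $\bP\cap\gamma\bP\gamma^{-1}$ stabilizes a proper affine subspace of $A$. This assertion depends only on the double coset $\bP\gamma\bP$. So by the Bruhat decomposition we may assume that $\gamma$ represents an element $w\ne1$ of the Weyl group, and that both $w$ and $w^{-1}$ send the positive roots of $\bL$ to positive roots. Put $\bP'=\gamma\bP\gamma^{-1}$. Then
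\[
\bP\cap\bP'=(\bQ\cap\bP')(\bL\cap\bP')\,,
\]
and $\bQ\cap\bP'$ is the product of the root subgroups it contains \cite[\S2.8]{Carter}. Hence the orbit of the origin of $A$ under $\bP\cap\bP'$ is $\bQ\cap\bP'$. By (H2) this is a linear subspace of $A$.

To see that the subspace is proper, choose a simple root $\alpha$ with $w^{-1}\alpha<0$. Then $\alpha$ is not a root of $\bL$, so it is a root of $\bQ$. If $w^{-1}\alpha$ were a root of $\bP$, then it would be a negative root of $\bL$, and $\alpha$ would be negative. So the root subgroup of $\alpha$ lies in $\bQ$ but not in $\bP'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:depth}]
Apply Lemma~\ref{lem:norm} to obtain $\zeta\in H^*(P_0)$ whose character is inverse to that of $\xi$. Then
\[
\xi\zeta\in H^*(P_0)^{P/P_0}=H^*(P)\,.
\]
As $Z$ is central in $Q$, Theorem~\ref{thm:known}(3) and Lemma~\ref{lem:Q} show that $\xi\zeta$ is nonzero on $Q$.

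By Lemma~\ref{lem:intersection}, $\xi\zeta$ vanishes on $P\cap\gamma P\gamma^{-1}$ for each $\gamma\in G\setminus P$. Applying this to both $\gamma$ and $\gamma^{-1}$, we see that $\xi\zeta$ is a stable element. Since $P$ contains a Sylow $p$-subgroup of $G$, the class $\xi\zeta$ is the restriction of a class $\Xi\in H^*(G)$ \cite[XII.10]{CE}.

Let $E\le G$ be elementary abelian of rank $f+1$, and let $S$ be a Sylow $p$-subgroup of $C_G(E)$. Then $E\le S$, and after conjugating we may assume that $S\le U$. As $Z$ has rank $f$, there is an element $g\in E\setminus Z$, and $S\le C_U(g)$. By Lemma~\ref{lem:centralizer}, $\Xi$ vanishes on $S$. So it vanishes on $C_G(E)$.

Now let $Q\le K\le G$. The restriction of $\Xi$ to $K$ is nonzero, so the depth of $H^*(K)$ is at most $f$ by Theorem~\ref{thm:known}(2). For the other inequality, choose a Sylow $p$-subgroup $S'$ of $K$ containing $Q$. It lies in $\gamma P\gamma^{-1}$ for some $\gamma\in G$, and Lemmas \ref{lem:Q} and~\ref{lem:intersection} force $\gamma\in P$. So $S'\le P_0$, which means that $Z$ is central in $S'$. By Theorem~\ref{thm:known}(1) the depth is at least $f$.

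This proves Theorem~\ref{thm:class}. The case $K=G$, together with the rank one case in \S\ref{sec:depth}, gives Theorem~\ref{thm:depth}.
\end{proof}

\begin{corollary}\label{cor:reductive}
Let $\bG$ be any connected reductive group over $\F_q$, and suppose that $p$ satisfies the bound of Theorem~\ref{thm:depth} for each irreducible component of the absolute root system. Then the depth of $H^*(\bG(\F_q),\F_p)$ is the rank of the centre of a Sylow $p$-subgroup.
\end{corollary}

\begin{proof}
The group of $\F_q$-points of the adjoint quotient is a product $\prod G_i$, where $G_i$ is the group of points of an absolutely simple group over a field of order $p^{f_i}$. The map $G\to\prod G_i$ is an isomorphism on Sylow $p$-subgroups. So their centres have rank $c=\sum f_i$.

Let $\Xi_i\in H^*(G_i)$ be the class of Theorem~\ref{thm:class}, or $1$ if $G_i$ has type $A_1$. By the K\"unneth theorem, the pullback of $\bigotimes\Xi_i$ to $G$ is nonzero on a Sylow $p$-subgroup. An elementary abelian $p$-subgroup of rank $c+1$ has image of rank greater than $f_i$ in some $G_i$, which cannot then have type $A_1$. So the pullback vanishes on its centralizer. Now apply parts (1) and (2) of Theorem~\ref{thm:known}.
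\end{proof}

\begin{rk}
Carlson asked in~\cite{Carlson} whether the depth is always the dimension of an associated prime. A counterexample of order $128$ was recently found~\cite{Dai}. For the groups $K$ of Theorem~\ref{thm:class} the answer is positive. Indeed, by Frobenius reciprocity the restriction of $\Xi$ to $K$ is annihilated by all transfers from centralizers of elementary abelian $p$-subgroups of rank $f+1$. These transfers generate an ideal whose variety has dimension at most $f$ \cite[\S2]{Carlson}. So some associated prime has dimension at most $f$, and none has dimension less than the depth.
\end{rk}

\section{Unitriangular groups over large fields}\label{sec:uni}

Now let $p$ be any prime, let $N\ge4$, and put $U=U_N(\F_q)$. The centre $Z$ of $U$ is the corner root subgroup, which has rank $f$. For $1\le j\le N-1$ let $x_j\colon U\to\F_q$ be the homomorphism given by the $(j,j+1)$ entry.

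\begin{lemma}\label{lem:cent}
Let $g\in U\setminus Z$. Then either some $x_j$ vanishes on $C_U(g)$, or there are $j\ge3$ and $\lambda\in\F_q$ such that $x_1=\lambda x_j$ on $C_U(g)$.
\end{lemma}

\begin{proof}
Let the first nonzero superdiagonal of $g$ be the $m$th one, with entries $b_1,\dots,b_{N-m}$. Then $m\le N-2$. Comparing the $(m+1)$st superdiagonals of $ug$ and $gu$ for $u\in C_U(g)$ gives
\[
b_{i+1}\,x_i(u)=b_i\,x_{i+m}(u)\qquad(1\le i\le N-m-1)\,.
\]
If some $b_i$ is zero, then there are two adjacent entries of which exactly one is zero, and the first alternative holds. Otherwise the second alternative holds, with $j=m+1$ if $m\ge2$ and with $j=3$ if $m=1$.
\end{proof}

\noindent
To each of these relations we attach a class that it kills. For $e\in\Z/f$ let $a_{j,e}\in H^1(U)=\Hom(U,k)$ be the homomorphism $u\mapsto x_j(u)^{p^e}$. Put $D=3N-8$, and $e_j=jD\in\Z/f$ for $2\le j\le N-1$. Set $c_2=a_{2,e_2}$, and for $3\le j\le N-1$ set
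\[
c_j=\begin{cases}
a_{1,e_j}\,a_{j,e_j} & \text{if $p$ is odd,}\\
a_{1,e_j-1}^2\,a_{j,e_j}+a_{j,e_j-1}^2\,a_{1,e_j} & \text{if $p=2$.}
\end{cases}
\]
These are modelled on the generators of the essential ideal in rank two, namely the top exterior class and the determinant $L_2$ of~\cite{AG}. The product $c=c_2c_3\cdots c_{N-1}$ has degree at most $D$.

The proof of the next lemma uses the method of carrying digits from generic cohomology~\cite{CPSK}.

\begin{lemma}\label{lem:c}
If $f\ge(N-2)D$, then $c\ne0$ in $H^*(U)$.
\end{lemma}

\begin{proof}
Let $U'$ be the common kernel of the $x_j$. The $a_{j,e}$ form a basis of $H^1(U/U')$, and the $e_j$ are distinct. So $c$ is the inflation of a nonzero class in $H^*(U/U')$. We shall show that this class is not hit in the Lyndon--Hochschild--Serre spectral sequence of $U'\to U\to U/U'$.

The group $T$ of diagonal matrices in $\GL_N(\F_q)$ acts on the spectral sequence, and its order is prime to $p$. Let $\alpha_1,\dots,\alpha_{N-1}$ be the simple roots, and choose signs so that $a_{j,e}$ has weight $p^e\alpha_j$. A weight $\sum m_j\alpha_j$ is trivial on $T$ exactly when $q-1$ divides every $m_j$. The class $c$ has weight
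\[
\mu=\sum_{j=1}^{N-1}\Bigl(\sum_{e\in I_j}p^e\Bigr)\alpha_j\,,
\]
where $I_1=\{e_3,\dots,e_{N-1}\}$, and $I_j=\{e_j\}$ for $j\ge2$.

The cohomology of the root subgroup of a root $\gamma$ is generated by classes of positive degree with weights $p^i\gamma$, where $i\in\Z/f$. Filter $U'$ by root subgroups. We see that if $t>0$ and $s+t<D$, then each weight of $E_2^{s,t}$ is a sum of fewer than $D$ terms $p^i\gamma$, with each $\gamma$ positive and at least one $\gamma$ not simple. It suffices to show that no such sum agrees with $\mu$ on $T$.

Suppose that one does, and consider the coefficient of $\alpha_j$. It is a sum of fewer than $D$ powers $p^i$, and it is congruent to $\sum_{e\in I_j}p^e$ modulo $q-1$. Repeatedly replace $p$ copies of $p^i$ by one copy of $p^{i+1}$, reading exponents modulo $f$. Each step reduces the number of terms, so after fewer than $D$ steps we reach a string of $f$ digits in base $p$. Distinct strings give distinct residues modulo $q-1$, apart from the two constant strings with digits $0$ and $p-1$. So the string we reach is that of $\sum_{e\in I_j}p^e$. It follows that if $p^i\gamma$ is a term and $\gamma$ involves $\alpha_j$, then $i$ lies in the interval $\{e-D+1,\dots,e\}$ for some $e\in I_j$.

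A positive root which is not simple involves two adjacent simple roots $\alpha_j$ and $\alpha_{j+1}$. But $I_j$ and $I_{j+1}$ are disjoint, and the intervals belonging to $e_2,\dots,e_{N-1}$ are pairwise disjoint in $\Z/f$ because $f\ge(N-2)D$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We have $f\ge3N^2\ge(N-2)D$, so $c\ne0$ by Lemma~\ref{lem:c}. The class $c_j$ vanishes on $\ker x_j$, and $c_3$ vanishes on $\ker x_1$. Suppose that $x_1=\lambda x_j$ on some subgroup, where $j\ge3$. On this subgroup $a_{1,e}=\lambda^{p^e}a_{j,e}$ for every $e$. So $c_j$ vanishes there: for odd $p$ because classes of degree one square to zero, and for $p=2$ because the two terms of $c_j$ become equal.

By Lemma~\ref{lem:cent}, the class $c$ therefore vanishes on the centralizer of every noncentral element. Each elementary abelian subgroup of rank $f+1$ contains such an element. Parts (1) and (2) of Theorem~\ref{thm:known} now show that the depth is $f$.
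\end{proof}

\begin{rk}
The class $c$ is not $T$-invariant, so this argument does not extend to $\GL_N(\F_q)$. The volume class of \S\ref{sec:heis} avoids this difficulty because its weight is a multiple of the highest root, which Lemma~\ref{lem:norm} can cancel. We do not know whether the conclusion of Theorem~\ref{thm:depth} holds for every prime greater than the Coxeter number.
\end{rk}

\end{document}
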